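# Haupt's theorem for quadratic differentials and flat cone metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the absolute and relative periods of holomorphic quadratic differentials with prescribed zeros in genus $g\ge 2$. We also treat flat metrics with arbitrary prescribed cone angles, not all multiples of $2\pi$. Apart from one empty stratum, every representation of positive volume is a holonomy, except possibly for crystallographic representations of bounded degree.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, and let $P=\{p_1,\dots,p_n\}\subset S$. Fix angles $\theta_i>0$ with $\sum(\theta_i-2\pi)=2\pi(2g-2)$. Call $p_i$ *integral* if $\theta_i\in2\pi\mathbb Z$, and let $r$ be the number of non-integral points. Put $\Pi=\pi_1(S\setminus P)$, with standard generators $a_j,b_j$ and peripheral loops $c_i$.

A representation $\rho:\Pi\to\mathrm{Isom}^+(\mathbb C)$ is *admissible* if each $\rho(c_i)$ is a rotation through $\theta_i$; this means the identity when $p_i$ is integral. All representations below are admissible. A *decoration* $\xi$ is a choice of a fixed point $\xi_i$ of each $\rho(c_i)$.

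A flat metric with cone angles $\theta_i$ at $p_i$, together with a developing map, gives a pair $(\rho,\xi)$: its holonomy and the developed positions of its cone points. We call such a pair, and its representation, *realized*. Thus $\rho$ records the absolute periods, and $(\rho,\xi)$ records the relative periods.

We use the following invariants of $\rho$.

- The linear part is $\alpha:\Pi\to U(1)$, and $k\le\infty$ is the order of its image.
- The translation group is $\Lambda=\rho(\ker\alpha)\subset\mathbb C$.
- The volume is $\mathrm{vol}(\rho)=\int_{S\setminus P}f^*(dx\wedge dy)$. Here $f$ is any smooth equivariant map from the universal cover to $\mathbb C$ that is locally constant near the punctures. By Stokes' theorem the volume depends only on $\rho$, and it equals the area of any realizing metric.

Call $\rho$ *crystallographic* if $\Lambda$ is a lattice. Then $k\in\{1,2,3,4,6\}$, and $O=\mathbb C/\rho(\Pi)$ is a compact flat orbifold. The *degree* of $\rho$ is
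$$d=\frac{\mathrm{vol}(\rho)}{\mathrm{area}(O)}=\frac{k\,\mathrm{vol}(\rho)}{\mathrm{area}(\mathbb C/\Lambda)}.$$
Write $\bar\xi_i$ for the image of $\xi_i$ in $O$.

### Previous results

The case $k=1$ is that of abelian differentials. Haupt [H] determined their periods, and Kapovich [K] gave a proof using Ratner's theorem. Le Fils [LF1] and Bainbridge–Johnson–Judge–Park [BJJP] prescribed the zeros. They proved that $\rho$ is realized exactly when $\mathrm{vol}(\rho)>0$ and, in the crystallographic case, $d\ge\max\theta_i/2\pi$. Connected components of strata are treated in [BJJP].

That theorem has since been strengthened in two directions.

- Le Fils [LF3] and Chen–Faraco [CF] determined the relative periods for $k=1$, in each component of each stratum.
- Le Fils [LF2, Proposition 1.5], building on Ghazouani [Gh], proved the same criterion for undecorated representations with any $k$, provided all angles are multiples of $2\pi$.

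These results all assume $r=0$. This excludes every quadratic differential with a zero of odd order, and so excludes the generic one. I know of no earlier characterization in genus $g\ge2$ with $r>0$, or of relative periods with $k\ge2$.

### New results

Suppose $k=2$ and $\theta_i=(\kappa_i+2)\pi$ with $\kappa_i\ge1$. Realizing metrics are then the holomorphic quadratic differentials with zeros of orders $\kappa=(\kappa_i)$ that are not squares. Up to translation, $(\rho,\xi)$ is the anti-invariant relative period class on the canonical double cover. In the crystallographic case, $O$ is a sphere with four *corners* of angle $\pi$.

**Theorem A.** *In this setting, $(\rho,\xi)$ is realized if and only if the following conditions hold.*

1. *$\mathrm{vol}(\rho)>0$.*
2. *$\kappa\ne(3,1)$.*
3. *If $\rho$ is crystallographic, then for every $x\in O$,*
$$\sum_{\bar\xi_i=x}(\kappa_i+2)\le\begin{cases}d&\text{if $x$ is a corner,}\\ 2d&\text{otherwise.}\end{cases}$$
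4. *The following configuration does not occur: $\rho$ is crystallographic with $d=4$; no $\bar\xi_i$ is a corner; one fibre of $i\mapsto\bar\xi_i$ is a single zero of order $4$; and every other nonempty fibre is a pair of zeros of order $2$.*

For a zero of odd order, $\bar\xi_i$ is a corner determined by $\rho$. Placing the even zeros at distinct non-corner points gives the analogue of the theorem of [LF1].

**Corollary.** *The representation $\rho$ is realized if and only if $\mathrm{vol}(\rho)>0$, $\kappa\neq(3,1)$, and, when $\rho$ is crystallographic,*
$$d\ge\frac{\kappa_i}2+1\ \text{ for each even }\kappa_i,\qquad d\ge\sum_{\kappa_i\text{ odd},\ \bar\xi_i=x}(\kappa_i+2)\ \text{ for each corner }x.$$

The next theorem allows arbitrary angles, including irrational ones and ones below $2\pi$.

**Theorem B.** *Suppose $r>0$. Exclude the case where $k=2$ and the angles different from $2\pi$ are exactly $(5\pi,3\pi)$.*

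1. *If $\rho$ is not crystallographic, then $(\rho,\xi)$ is realized if and only if $\mathrm{vol}(\rho)>0$.*
2. *There is $d_0=d_0(g,\theta)$ such that every crystallographic pair of degree $d\ge d_0$ is realized.*

In the excluded case nothing is realized [MS]. Theorem B is a complete answer whenever $k\notin\{2,3,4,6\}$. For $k=3,4,6$, and for quadratic differentials with poles, I do not determine the exceptions of small degree. I do not distinguish components of strata.

**Examples.** Let all zeros be simple, let every $\rho(c_i)$ be $z\mapsto-z$, and let $a_1,b_1,a_2,b_2,\dots$ act by the translations $p,i,1,0,\dots,0$, where $p\in\mathbb N$. Then $d=2p$, and $\rho$ is realized exactly when $p\ge6g-6$. So even for absolute periods, the largest zero no longer controls the answer.

Condition 4 is needed in every genus $g\ge3$. Take $\kappa=(4,2,\dots,2)$ and the same translations with $p=2$, except that $b_g$ acts by $z\mapsto -z$. Then place the double zeros in pairs.

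Sections 2–4 prove Theorem B and the non-crystallographic part of Theorem A. Sections 5–7 prove the crystallographic part.

## 2. Preliminaries

Let $\mathrm{Mod}$ be the pure mapping class group of $(S,P)$. Realizability is invariant under $\mathrm{Mod}$ and under conjugation by complex affine maps. When $k=2$, it is also invariant under $\mathrm{GL}_2^+(\mathbb R)$.

**Lemma 1.**

(a) *Realized pairs form an open set.*

(b) *If $p_i$ is integral, replacing $\xi_i$ by $\rho(\gamma)\xi_i$ preserves realizability.*

(c) *If $\rho$ is realized and $\Lambda$ is dense, then every decoration of $\rho$ is realized.*

*Proof.* (a) Take a geodesic triangulation with vertex set $P$. After a small change of $(\rho,\xi)$, the developed vertices still span positively oriented triangles. These glue to a metric with the new data. Its angles are close to the $\theta_i$ and congruent to them modulo $2\pi$, hence equal to them.

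(b) Push $p_i$ around the corresponding loop. Since $\rho(c_i)=1$, this changes neither $\rho$ nor the other $\xi_j$.

(c) This follows from (a) and (b). ∎

**Lemma 2.** *For finite $k$, all linear parts of order $k$ with the given peripheral values are $\mathrm{Mod}$-equivalent. We may assume that $\alpha$ is trivial on all $a_j,b_j$ except $b_g$. If $k=2$ and $r>0$, we may also assume $\alpha(b_g)=1$.*

*Proof.* Let $C$ be the group generated by the $e^{i\theta_l}$. Point pushes multiply any chosen $\alpha(a_j)$ or $\alpha(b_j)$ by any element of $C$. Mapping classes supported outside a disc containing $P$ act through $\mathrm{Sp}_{2g}(\mathbb Z)$. This group is transitive on the surjections from $\mathbb Z^{2g}$ onto the finite cyclic group $\alpha(\Pi)/C$. ∎

In genus at least $2$, every stratum of primitive finite-area $k$-differentials is nonempty, except the quadratic strata $(4)$ and $(3,1)$. This is due to Masur–Smillie [MS] and Gendron–Tahar [GT, Théorème 1.4]. Outside these two cases, Lemma 2 shows that every $\alpha$ of finite order is the linear part of a realized representation.

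### The period space

Fix $\alpha\ne1$. Representations with linear part $\alpha$, modulo conjugation by translations, form the vector space
$$V=\mathrm{im}\big(H^1_c(S\setminus P;\mathbb C_\alpha)\to H^1(S\setminus P;\mathbb C_\alpha)\big).$$
A class $\chi\in V$ is determined by its periods $\chi(\gamma)$ for $\gamma\in\ker\alpha$. Indeed, if they all vanish, then $\rho(\Pi)$ is abelian and has a fixed point.

The volume is the Hermitian intersection form on $V$. By Hodge theory and Riemann–Roch (see [V]), it is nondegenerate of signature
$$(g-1+s,\ g-1+r-s),\qquad s=\sum_{p_i\text{ non-integral}}\big(1-\{\theta_i/2\pi\}\big).$$
Both entries are at least $2$ if $r>0$ or $g\ge3$. If $k=2$, then $V$ has a real form $V_{\mathbb R}$, and $\mathrm{vol}(u+iv)=\omega(u,v)$ for a symplectic form $\omega$.

Let $\Gamma$ be the group of isometries of $V$ induced by based pure mapping classes that preserve $\alpha$.

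### Handle slides

Let $(a,b)$ be a handle. Collapse it to obtain a surface $S'$, and put $\Pi'=\pi_1(S'\setminus P)$. Then $\Pi/\langle\!\langle a\rangle\!\rangle=\Pi'*\langle b\rangle$. Dragging one foot of the handle around $\gamma\in\Pi'$ gives a mapping class that fixes $a$. On this quotient it fixes $\Pi'$ and sends $b$ to $b\gamma$.

Suppose $\alpha(a)=\alpha(b)=1$. Then $V=\mathbb C^2\oplus V'$, where $V'$ is the period space of $S'$. Write $\chi=(x,y,m)$ with $x=\chi(a)$ and $y=\chi(b)$. We have $\mathrm{vol}(\chi)=\mathrm{Im}(\bar xy)+\mathrm{vol}(m)$, and $\Gamma$ contains $\mathrm{SL}_2(\mathbb Z)$ acting on $(x,y)$.

If $\alpha(\gamma)=1$, the slide lies in $\Gamma$. It preserves $x$, and we have just described it on $\{x=0\}$. By linearity it has the form
$$(x,y,m)\longmapsto(x,\ y+\varphi(m)+cx,\ m+xw),\tag{1}$$
with $\varphi(m)=m(\gamma)$.

Put $G=\mathrm{SU}(V)$ if $k\ge3$, and $G=\mathrm{Sp}(V_{\mathbb R})$ if $k=2$. Assume $V'\neq0$. The elements of $G$ of the form (1), with $\varphi$ any linear functional, form a Heisenberg group $U$. Its abelianization is given by $\varphi$, and its centre $\mathbb R$ contains the Dehn twist about $a$.

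The group $U$ is the unipotent radical of a parabolic subgroup. Its conjugate $U^-$ under $(x,y)\mapsto(y,-x)$ is the opposite radical, so $U$ and $U^-$ generate $G$. Finally, the functionals $m\mapsto m(\gamma)$ span the dual of $V'$, and they form a module over the ring $\mathcal O=\mathbb Z[\alpha(\Pi)]$.

## 3. Theorem B when $k\notin\{2,3,4,6\}$

Assume $r>0$, so that $k\neq1$.

**Lemma 3.** *Suppose that $k\notin\{2,3,4,6\}$, that $\alpha$ is trivial on a handle, and that $\alpha$ is the linear part of some realized representation. Then every pair of positive volume with linear part $\alpha$ is realized.*

*Proof.* The ring $\mathcal O$ is not discrete and is invariant under a non-real rotation. Hence it is dense in $\mathbb C$. The closure of $\Gamma\cap U$ therefore has dense image in the abelianization of $U$. Taking commutators shows that this closure contains the centre, so it equals $U$. The same holds for $U^-$, and thus $\overline\Gamma\supset\mathrm{SU}(V)$.

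The realized classes form a nonempty open set, invariant under $\overline\Gamma$ and under scaling. This set is therefore the whole positive cone. For each positive class, $\Lambda$ is a nonzero $\mathcal O$-module, so Lemma 1(c) applies. ∎

With Lemma 2, this settles finite $k$. Now let $k=\infty$. We use the familiar fact that powers of a Dehn twist can approximate Goldman's twist flow.

Let $Z$ be the closure of the orbit of $(\rho,\xi)$ under based mapping classes. The volume is constant on $Z$. Suppose that $c$ is a nonseparating simple curve and $\alpha(c)$ has infinite order. The $j$-th power of the twist about $c$ fixes the data on $S\setminus c$ and multiplies the image of the stable letter by $\rho(c)^j$. These rotations are dense in a circle group. So for each $\lambda\in U(1)$, the set $Z$ contains a pair with linear part $\gamma\mapsto\alpha(\gamma)\lambda^{c\cdot\gamma}$. This operation can be iterated within $Z$.

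Using a point push and $\mathrm{Sp}_{2g}(\mathbb Z)$, arrange that every $\alpha(a_j)$ has infinite order. Twist about the $a_j$ and then about the $b_j$. This produces every linear part $\alpha'$ for which all $\alpha'(b_j)$ have infinite order. There are two consequences.

First, every $\alpha$ of infinite order has dense orbit in the torus $U(1)^{2g}$ of linear parts. The set of realized linear parts is invariant, and it is nonempty by Troyanov's existence theorem for flat cone metrics [T]. It is also open. To see this, perturb the $\rho(a_j)$ and $\rho(b_j)$, solve the surface relation for $\rho(c_i)$ at one non-integral point, and apply Lemma 1(a). Hence every $\alpha$ of infinite order is a realized linear part.

Second, $Z$ contains a pair with $\alpha'(a_1)=1$ and $\alpha'(a_2)$ of infinite order. Twisting about a simple curve in the class $a_1+a_2$ makes $\alpha'(b_1)=1$ as well. If $\mathrm{vol}(\rho)>0$, the resulting pair is realized by Lemma 3. By openness and invariance, so is $(\rho,\xi)$. ∎

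## 4. The cases $k\in\{2,3,4,6\}$

In this section assume that $r>0$, or that $k=2$ and $g\ge3$. Assume also that the stratum is nonempty. Put $\alpha$ in the form given by Lemma 2.

**Proposition 4.** *If a pair $(\rho,\xi)$ of positive volume is not realized, then $\rho$ is crystallographic, and its degree is bounded in terms of $g$ and $\theta$.*

This completes Theorem B. It also gives the non-crystallographic case of Theorem A. Indeed, if $k=2$, $g=2$ and $r=0$, then $\Lambda$ is generated by $\chi(a_1)$ and $\chi(b_1)$. Hence
$$k=2,\ g=2,\ r=0,\ \mathrm{vol}(\rho)>0\quad\Longrightarrow\quad\rho\text{ is crystallographic and }d=2.\tag{2}$$

The use of Ratner's theorem below follows Kapovich [K].

**Step 1: $\Gamma_0=\Gamma\cap G$ is a lattice.** The group $\Gamma_0$ preserves the lattice of classes with periods in $\mathcal O$, so it is discrete. By (1), it meets $U$ and $U^-$ in cocompact lattices, so it is Zariski dense. The simple group $G$ has real rank at least $2$. In such a group, a discrete Zariski dense subgroup containing a lattice of a nontrivial horospherical subgroup is an arithmetic lattice [BM].

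**Step 2: an invariant open set.** Let $X=G/J$ be the positive cone of $V$ modulo $\mathbb C^*$ if $k\ge3$, and modulo $\mathrm{GL}_2^+(\mathbb R)$ if $k=2$. Its points are positive lines $\mathbb C\chi$ in the first case, and symplectic planes $W=\langle\mathrm{Re}\,\chi,\mathrm{Im}\,\chi\rangle$ in the second.

Let $\Omega\subset X$ be the set where every decoration is realized. It is $\Gamma_0$-invariant. It is nonempty by Lemma 1, because a generic class has dense $\Lambda$.

The set $\Omega$ is also open. Suppose that $\rho_j\to\rho$, where $\rho$ represents a point of $\Omega$, and that each $\rho_j$ has an unrealized decoration. Since $\mathrm{vol}(\rho)>0$, the image of $\rho$ contains two independent translations. By Lemma 1(b) we can keep the unrealized decorations bounded. A subsequence converges to a decoration of $\rho$, contradicting Lemma 1(a).

**Step 3: $X\setminus\Omega$ is a finite union of $\Gamma_0$-orbits.** If $k=2$, put $H=J=\mathrm{Sp}(W)\times\mathrm{Sp}(W^\perp)$. Otherwise put $H=\mathrm{SU}(\chi^\perp)$, so that $J/H$ is a circle.

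The group $H$ is semisimple without compact factors. It preserves no nonzero isotropic subspace, so it lies in no proper parabolic subgroup. The real $H$-module $\mathfrak g/\mathfrak j$ is $W\otimes W^\perp$ or $\chi^\perp$, and it is irreducible; in the second case this uses $\dim\chi^\perp\ge3$. As this module generates $\mathfrak g$, the only closed connected subgroups containing $H$ are $H$, $J$ and $G$. In particular, $J$ is the identity component of the normalizer of $H$.

For such an $H$ we use two theorems.

- Every $H$-orbit closure in $\Gamma_0\backslash G$ is a finite-volume orbit of a closed connected group containing $H$ [R].
- Any sequence $Y_j$ of these orbit closures has a subsequence whose invariant probability measures converge to the invariant probability measure on a closed orbit $Y$ of a connected group containing $H$. Moreover, $Y_j\subset Yg_j$ with $g_j\to1$. This is the Mozes–Shah theorem [MSh], with escape of mass excluded by [DM].

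The set $X\setminus\Omega$ corresponds to a proper closed $J$-invariant subset $Z$ of $\Gamma_0\backslash G$. Every $H$-orbit closure in $Z$ is an orbit of $H$ or of $J$. Suppose that $Z$ contains orbit closures $Y_j$ in infinitely many distinct $J$-orbits. The limit $Y$ lies in $Z$, and hence in a single $J$-orbit. The inclusion $Y_j\subset Yg_j$ gives $g_jHg_j^{-1}\subset J$, so $g_j$ normalizes $H$. Thus $g_j\in J$ for large $j$, a contradiction.

**Step 4: rationality.** Take a point of $X\setminus\Omega$ as base point. By Step 3 and Borel density, the Zariski closure of $\Gamma_0\cap J$ contains $H$. So $\Gamma_0\cap J$ has exactly two nonzero proper invariant subspaces in $V$. They are $\mathbb C\chi$ and $\chi^\perp$, or $W_{\mathbb C}$ and $W_{\mathbb C}^\perp$.

These subspaces are permuted by $\mathrm{Aut}(\mathbb C/\mathbb Q(\mathcal O))$. If each is fixed, then each is defined over $\mathbb Q(\mathcal O)$, and $\rho$ is crystallographic. Degree is constant on orbits, so Step 3 bounds it.

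Otherwise the two subspaces have equal dimension. Then $k=2$ and $\dim V=4$, and $W,W^\perp$ are conjugate over a real quadratic field $\mathbb Q(\sqrt\delta)$. It remains to show that such points lie in $\Omega$.

**Step 5: the real quadratic case.** Here $(g,r)=(3,0)$ or $(2,2)$. The periods on the first two handles identify $V$ with $\mathrm{Hom}(\mathbb Z^4,\mathbb C)$, and $\Gamma\supset\mathrm{Sp}_4(\mathbb Z)$. We use two-cylinder surfaces, in the spirit of the Prym prototypes of McMullen and Lanneau–Nguyen.

The operator equal to $\sqrt\delta$ on $W$ and $-\sqrt\delta$ on $W^\perp$ is rational. Its transpose $T$ is self-adjoint on $\mathbb Q^4$ and satisfies $\chi\circ T=\sqrt\delta\,\chi$. Also $\chi$ is injective on $\mathbb Q^4$, since a rational vector killed by $W$ is killed by its conjugate $W^\perp$. Therefore $\Lambda$ is dense in every real line spanned by a period, and so is dense in $\mathbb C$. By Lemma 1(c), it suffices to realize $\rho$.

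For $a\neq0$, the plane $\mathbb Qa+\mathbb QTa$ is Lagrangian. After a symplectic change of basis and a rotation, the vector $x=(\chi(a_1),\chi(a_2))$ is thus real, with irrational slope. Put $h=(\mathrm{Im}\,\chi(b_1),\mathrm{Im}\,\chi(b_2))$. Then $x\cdot h=\mathrm{vol}(\rho)>0$.

The subgroup $\mathrm{GL}_2(\mathbb Z)\subset\mathrm{Sp}_4(\mathbb Z)$ acts on $x$, and dually on $h$. By continued fractions, some basis of $\mathbb Z^2$ spans an arbitrarily narrow cone around $x$. In such a basis both $x$ and $h$ have positive entries. Write $x=(c,\ell)$ with $c>\ell$, and note that $c\ne2\ell$.

The following metric ribbon graphs have faces of lengths $c,c,\ell,\ell$. A vertex of degree $j$ gives a singularity of order $j-2$. An *empty loop* is a loop that bounds a face by itself.

- **Orders $(2,1,1)$.** Take a loop of length $c-\ell-2\varepsilon$. At its vertex, on each side, attach an edge of length $\varepsilon$ ending in an empty loop of length $\ell$.
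- **Orders $(5,-1)$, with $c>2\ell$.** Take a loop of length $c-2\ell$. At its vertex, attach two empty loops of length $\ell$ on one side, and a pendant edge of length $\ell$ on the other.
- **Orders $(5,-1)$, with $c<2\ell$.** Take three nested loops at one vertex, of lengths $2\ell-c$, $c-\ell$ and $\ell$ from the inside out. Put a pendant edge of length $c-\ell$ inside the first.
- **Order $(8)$.** In the previous two graphs, replace the pendant edge by two interlaced loops of the same total length.

Glue in two cylinders of circumferences $c,\ell$ and heights $h_1,h_2$. Let $a_1,a_2$ be their core curves, and choose disjoint dual curves $b_1,b_2$.

The linear holonomy is nontrivial near the graph, because there is a vertex of odd degree or an edge with the same face on both sides. After handle slides we may therefore assume $\alpha(b_1)=\alpha(b_2)=1$. Up to a sign on each handle, the periods of $a_1,a_2$ are $c,\ell$, and those of $b_1,b_2$ have imaginary parts $h_1,h_2$. Twisting the cylinders makes their real parts arbitrary. So $\chi$ is realized in these three strata.

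Every other nonempty stratum with $(g,r)=(3,0)$ or $(2,2)$ is obtained from these by marking points and splitting off zeros of even order. The splitting is the standard local surgery. In a disc, replace $z^{\kappa/2}dz$ by $z^{\kappa/2-j}(z-\varepsilon)^jdz$, where $\kappa-2j\ge-1$. The two primitives have the same monodromy and are close near the boundary, so the new disc glues in without changing $\rho$. This proves Proposition 4. ∎

## 5. Classification of crystallographic representations for $k=2$

From now on $k=2$. By affine conjugation, we may assume that the image of $\rho$ is
$$\Delta=\{z\mapsto\pm z+t:\ t\in\mathbb Z[i]\}.$$

**Proposition 5.** *Let $\rho,\rho':\Pi\to\Delta$ be surjective, with the same volume. Suppose that for each odd zero $p_i$, the centres of $\rho(c_i)$ and $\rho'(c_i)$ lie over the same corner. Then $\rho$ and $\rho'$ are equivalent under $\mathrm{Mod}$ and conjugation in $\Delta$.*

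*Proof.* The argument is a two-vector version of Eichler's criterion. Give both representations the same linear part, as in Lemma 2. Let $L\subset V_{\mathbb R}$ be the lattice of classes with integer periods, and let $L^\sharp$ be its $\omega$-dual.

If $r=0$, then $L=L^\sharp=(\mathbb Z^2)^{g-1}$. If $r>0$, then $L=(\mathbb Z^2)^g\oplus E$, where $E$ is the integral first cohomology of the double cover of the sphere branched at $r$ points. On $E$, the form $\omega$ is half the intersection form. Hence $L^\sharp=(\mathbb Z^2)^g\oplus2E$.

Write the two classes as $u+iv$ and $u'+iv'$. Surjectivity says that $(u,v)$ and $(u',v')$ are bases of primitive sublattices of $L$. The periods on $E$ are generated by those of products $c_ic_j$ of loops about odd zeros. So the hypothesis on corners gives $u\equiv u'$ and $v\equiv v'$ modulo $L^\sharp$.

We first show that the classes are $\Gamma$-equivalent. If $g=2$ and $r=0$, then $\mathrm{SL}_2(\mathbb Z)$ suffices. Otherwise there are two handles on which $\alpha$ is trivial. For either one, write $L=\mathbb Z^2\oplus M$.

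Every integral functional on $M$ is a period, and it equals $\omega(\cdot,w)$ for some $w\in M^\sharp$. Since (1) preserves $\omega$ and $L$, composing it with a power of the twist about $a$ gives
$$E_w(x,y,m)=(x,\ y+\omega(m,w),\ m+xw)\qquad(w\in M^\sharp).$$
These moves and $\mathrm{SL}_2(\mathbb Z)$ lie in $\Gamma$ and act trivially on $L/L^\sharp$. We use the following observation.

$(*)$ *Let $K\subset M^\sharp$ be a subgroup. If $x$, $y$ and $\omega(m,K)$ generate $\mathbb Z$, then $\mathrm{SL}_2(\mathbb Z)$ and the $E_w$ with $w\in K$ bring $(x,y,m)$ to the form $(1,0,\tilde m)$.*

Indeed, first make $y=0$. Then apply $E_w$, where $\omega(m,w)$ generates $\omega(m,K)$. The first two coordinates are now coprime, and $\mathrm{SL}_2(\mathbb Z)$ finishes.

Use the first handle and $K=M^\sharp$ to bring $v,v'$ to $(1,0,m),(1,0,m')$. Then $E_{m'-m}$ and a power of the twist make them equal. One more move kills their component in the second handle.

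Now split $L$ along the second handle, so that $v=v'\in M$. Put $K=\{w\in M^\sharp:\omega(v,w)=0\}$. The corresponding moves fix $v$. By primitivity, some integral functional is $1$ on $u$ and $0$ on $v$, and likewise for $u'$. So $(*)$ brings $u,u'$ to $(1,0,m),(1,0,m')$. Here $m'-m\in M^\sharp$, and
$$\omega(m'-m,v)=\mathrm{vol}(\rho')-\mathrm{vol}(\rho)=0.$$
Thus $m'-m\in K$, and $E_{m'-m}$ followed by a power of the twist makes $u=u'$.

The two representations are now conjugate by a translation. If $r>0$, this translation preserves a corner, so it lies in $\Delta$.

If $r=0$, the representations agree on the first $g-1$ handles, whose periods generate $\mathbb Z[i]$. The surface relation makes the translation $\rho(a_g)$ commute with the half-turn $\rho(b_g)$, so $\rho(a_g)=1$. The same holds for $\rho'$. Sliding the last handle multiplies $\rho(b_g)$ by any translation in $\Delta$ and changes nothing else. So we can make $\rho=\rho'$. ∎

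## 6. Reduction of Theorem A to permutations

A *datum* of degree $d\ge2$ consists of four partitions $A_1,\dots,A_4$ of $d$ with all parts at least $2$, and partitions $B_1,\dots,B_m\ne[1^d]$, where $m\ge0$. Its *orders* $\kappa$ are the numbers $a-2$ for parts $a\ge3$ of the $A_i$, and $2b-2$ for parts $b\ge2$ of the $B_j$.

Put $v(A)=d-\#\{\text{parts of }A\}$. Then $v(B_j)$ is half the sum of the orders of $B_j$, and $v(A_i)$ is $d/2$ plus half the sum of the orders of $A_i$. So if the orders sum to $4g-4$, then
$$\sum v(A_i)+\sum v(B_j)=2d+2g-2.\tag{3}$$

A *solution* is a family of permutations $x_i,y_j\in S_d$ of cycle types $A_i,B_j$ with product $1$. Let $N$ be the normal closure of the $x_i^2$ and the $y_j$ in the group generated by the solution. Call the solution *full* if $N$ is transitive. By braid moves, the order of the factors does not matter.

**Proposition 6.** *Suppose the orders sum to $4g-4\ge4$. Assume that*

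- *$\kappa\ne(4),(3,1)$;*
- *$d=2$ if $\kappa=(2,2)$;*
- *the datum does not consist of one $[3,1]$ and copies of $[2,2]$.*

*Then there is a full solution.*

**Proof of Theorem A from Proposition 6.** Condition 1 is clearly necessary, and condition 2 is necessary by [MS]. By Section 4 we may assume that $\rho$ is crystallographic.

A realizing metric gives a branched cover $S\to O$ of degree $d$. Its local degree at $p_i$ is $\kappa_i+2$ over a corner, and $\kappa_i/2+1$ elsewhere. This gives condition 3. In the configuration of condition 4, one local monodromy is a $3$-cycle and all the others lie in the normal Klein four-group of $S_4$. Their product cannot be $1$.

Conversely, assume conditions 1–4. Choose an equivariant map that equals $\xi_i+z^{\theta_i/2\pi}$ near $p_i$ and is elsewhere transverse to the preimage in $\mathbb C$ of the corners. It induces a map $S\to O$, of degree $d$ by Stokes' theorem. Points outside $P$ that lie over a corner have local degree $\pm2$. Hence $d$ is an integer, and $d-\sum_{\bar\xi_i=x}(\kappa_i+2)$ is even at each corner $x$.

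By condition 3, we can complete the prescribed local degrees to partitions of $d$, using $2$'s at the corners and $1$'s elsewhere. By (2) and conditions 2 and 4, Proposition 6 applies to this datum.

A full solution defines a connected branched cover of $O$, of genus $g$ by (3). The pulled-back metric has the prescribed cone angles over the prescribed points, and its area is $\mathrm{vol}(\rho)$.

The group $\Delta$ is the quotient of $\pi_1(O\setminus\{\text{branch points}\})$ by the squares of the corner loops and by the other peripheral loops. Fullness says that the kernel acts transitively on the sheets. Equivalently, the stabilizer of a sheet maps onto $\Delta$. So the holonomy of the metric is onto $\Delta$. Proposition 5 identifies it with $\rho$, and Lemma 1(b) adjusts the decoration to $\xi$. ∎

## 7. Proof of Proposition 6

### 7.1. Tools

If $d=2e$, put $D=[2^e]$ and $F=[4,2^{e-2}]$. Write $A\cdot B$ for the set of cycle types of products of permutations of types $A$ and $B$. The first three facts below are due to Edmonds–Kulkarni–Stong [EKS, §4].

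- **(P1)** If $v(A)+v(B)\le d-1$, then some $A'\in A\cdot B$ has $v(A')=v(A)+v(B)$. Its parts are sums of parts of $A$.
- **(P2)** If $v(A)+v(B)\ge d-1$ and $v(A)+v(B)\equiv d-1\pmod 2$, then $[d]\in A\cdot B$.
- **(P3)** If $v(A)+v(B)\ge d$ and $v(A)+v(B)\equiv d\pmod2$, then $[d-1,1]\in A\cdot B$, unless $A=B=D$.
- **(P4)** $D\cdot D$ contains every partition in which each part occurs an even number of times.

For (P4), take disjoint unions of regular actions of dihedral groups.

To *absorb* $B$ into $A$ is to replace the pair by the product type given by (P1)–(P3), or by $[e,e]$ if $A=B=D$. A solution for the shorter family gives one for the original family by factoring. This only enlarges $N$, so it preserves fullness.

A transitive pair $(x,x')$ corresponds to a connected bicoloured ribbon graph with $d$ edges. Its black vertices, white vertices and faces are the cycles of $x$, $x'$ and $xx'$. Give each edge length $1/2$, so that face lengths are cycle lengths. We suppress white vertices of degree $2$, obtaining edges of length $1$.

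A *monogon* is a face of length $1$. Inserting an empty loop at a black vertex raises its degree by $2$, lengthens one face by $1$, and creates a monogon.

We have two criteria for fullness.

**(F1)** *A solution is full if its group is transitive and contains a $(d-1)$-cycle.* Such a group is $2$-transitive, and $N$ is a nontrivial normal subgroup.

**(F2)** *Suppose the group contains a transitive pair $x,x'$ with $x^2,x'^2\in N$. If their graph has a monogon and its faces cannot be properly $2$-coloured, then the solution is full.*

Indeed, the pair acts on the set of $N$-orbits as a transitive quotient of the infinite dihedral group. The normal subgroup generated by $xx'$ has a fixed point, so it acts trivially. Thus there are at most two $N$-orbits. If there were two, both $x$ and $x'$ would exchange them, and this would properly $2$-colour the faces.

### 7.2. Ribbon graphs with paired faces

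**Lemma 7.** *Let $A$ be a partition of $2e$ with all parts at least $2$. Let its orders be $\kappa$, with sum $K>0$. Assume one of the following.*

(i) *$K\equiv0\pmod4$ and $\kappa\ne(4),(3,1),(2,2)$.*

(ii) *$K\equiv2\pmod4$ and $\kappa\ne(2)$.*

*Then $(A,D,D,D)$ has a full solution in case (i), and $(A,F,D,D)$ has one in case (ii).*

*Proof.* Call a connected graph *balanced* if it has two faces $L,R$ of equal length sharing an edge of length $1$, and its other faces are an even number of monogons. By (P4) and (F2), it suffices to find a balanced graph that has a monogon and is not face-$2$-colourable. Its black degrees must be $A$, and its white degrees $D$ or $F$ respectively.

The order of a black vertex is its degree minus $2$. Call the vertex *two-sided* if it meets both $L$ and $R$. We use two operations.

- Subdivide a shared edge. This creates a two-sided vertex of order $0$.
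- Insert an empty loop in $L$ and another in $R$, at two-sided vertices that may coincide. Each loop raises an order by $2$.

Both preserve balance, two-sidedness and non-colourability.

Say that $\kappa$ is *above* $\kappa^0$ if, after padding by zeros and reordering, $\kappa-\kappa^0$ has nonnegative even entries with sum divisible by $4$. From a balanced graph with orders $\kappa^0$ and all black vertices two-sided, the operations produce every $\kappa$ above $\kappa^0$, with any number of additional vertices of order $0$. A monogon appears if $\kappa\ne\kappa^0$.

*Ladders.* For $s\ge1$, take $s+1$ oriented circles. Join each circle to the next by one rung between their left sides and one between their right sides. Put vertices only at the ends of rungs, allowing ends on the same circle to coincide.

There are two faces, of equal length, and every vertex is two-sided. A rung has the same face on both sides, so the graph is not face-$2$-colourable. We obtain ladders with orders
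$$(1^{4s}),\qquad(2,1^{4s-2}),\qquad(3,1^{4s-3})\ \ (s\ge2),\qquad(2,2).$$
By the ladder $(1^0)$ we mean a bare circle, which is always subdivided before use.

*Three more graphs.* Take one vertex with half-edges in the cyclic order $a,a',b,\bar a',\bar a,\bar b$. It has a face $L$ of length $4$ and a face $R$ of length $2$. Insert two empty loops between $a$ and $a'$. The result is balanced, has order $(8)$, and has $L$ on both sides of $b$. The faces around its vertex are
$$R,M,R,M,R,L,L,R,L,L,$$
where $M$ denotes a monogon. Split the vertex along the seventh sector and either the fifth or the third, inserting a shared edge. This gives orders $(7,1)$ or $(5,3)$. All three graphs have monogons and two-sided vertices, and none is face-$2$-colourable.

Let $q$ be the number of odd entries of $\kappa$; it is even.

*Case (i).* The list $\kappa$ is above one of the graphs just built:

| Condition | Base orders |
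|---|---|
| $q=0$, one entry | $(8)$ |
| $q=0$, at least two entries | $(2,2)$ |
| $q>0$, $q\equiv0\pmod 4$ | $(1^q)$ |
| $q\equiv2\pmod4$, some entry even | $(2,1^q)$ |
| $q\equiv2\pmod4$, all entries odd, $q\ge6$ | $(3,1^{q-1})$ |
| $q=2$, all entries odd | $(7,1)$ or $(5,3)$ |

A monogon is missing only when $\kappa$ equals $(1^{4s})$, $(2,1^{4s-2})$ or $(3,1^{4s-3})$. In these cases start instead from the ladder $(1^{4s-4})$. Attach in each of $L$ and $R$ an edge ending in an empty loop. Attach these two edges, respectively, at two new vertices, at one new vertex, or at one old vertex. The result is balanced and has monogons. It has a vertex of odd degree, so it is not face-$2$-colourable.

*Case (ii).* Take a balanced graph with at least two shared edges, and double both halves of one of them. Its white midpoint now has degree $4$. The order at each end rises by $1$, or by $2$ if the edge is a loop. Two monogons appear, each adjacent to both $L$ and $R$. The graph remains balanced, and two-sided vertices remain two-sided. It is not face-$2$-colourable, since $L$, $R$ and a monogon are pairwise adjacent.

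This gives the following base graphs.

| Starting graph | Doubled edge | Resulting orders |
|---|---|---|
| ladder $(1^{4s})$, $s\ge0$ | between two new vertices | $(1^{4s+2})$ |
| ladder $(2,1^{4s-2})$ | between two new vertices | $(2,1^{4s})$ |
| ladder $(2,1^{4s-2})$ | from the vertex of order $2$ to a new vertex | $(3,1^{4s-1})$ |
| ladder $(2,1,1)$ | between the vertices of order $1$ | $(2,2,2)$ |
| ladder $(2,2)$ | a loop | $(4,2)$ |
| one-vertex torus graph with two triangular faces | a loop | $(6)$ |

If $q\equiv2\pmod4$, then $\kappa$ is above the first row. If $q>0$ and $q\equiv0\pmod4$, it is above the second or third row. If $q=0$, it is above one of the last three. ∎

### 7.3. Splitting the datum in half

If $d=2$, then $m\ge1$ and the unique solution is full. Assume $d\ge3$.

A *half* consists of two of the $A_i$ and any subfamily of the $B_j$. Its *weight* is the sum of $v$ over its members. By (3), complementary halves have weights of equal parity. Call a half *degenerate* if it is $(D,D)$, or if $d=4$ and all its members are $D$.

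*A nondegenerate half has transitive representatives whose product has type $[d-1,1]$ if its weight is congruent to $d$ modulo $2$, and type $[d]$ otherwise.*

For $d=3$, this holds because every even permutation is a product of two $3$-cycles. For $d\ge4$, absorb the $B_j$ successively into the first $A_i$. The inequality $v\ge d/2$ persists. An absorption yields $D$ only if $d=4$ and both factors are $D$. So (P2) or (P3) applies to the final pair. That pair is transitive because its second member has no fixed point.

Call a splitting *good* if both halves are nondegenerate and have weight congruent to $d$ modulo $2$. Given a good splitting, conjugate one half so that the two products are inverse. The resulting solution is full by (F1).

### 7.4. Odd $d$

All halves are nondegenerate. If $v(A_1)+v(A_2)$ is odd, there is a good splitting. Otherwise $v(A_1)+v(A_2)\ge d+1$.

Both $A_1$ and $A_2$ have an odd part, necessarily at least $3$. Lower one such part in each by $2$. By (P2), the resulting partitions of $d-2$ are the degrees of a graph with one face. Join the two chosen vertices by an edge, which splits the face in two. Join them by a second edge that merges the two faces again.

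Now $x_1x_2$ is a $d$-cycle, and the complementary half completes the pair to a solution. Some letter lies in an odd cycle of $x_1$ and in an odd cycle of $x_2$. Its $N$-orbit is fixed by both $x_1$ and $x_2$. Since the pair is transitive, so is $N$.

### 7.5. The case $d=4$

Each $A_i$ is $[4]$ or $D$. Let $s$ be the number of partitions different from $D$. The number of odd permutation classes in the datum is even.

Suppose there are odd classes and $s\ge3$. Form a half containing exactly two odd classes and otherwise only copies of $D$, taking the odd classes from among the $A_i$ as far as possible. This splitting is good.

Suppose there are no odd classes and $s\ge2$. Then the half $(D,D,[3,1])$ gives a good splitting. The case $s=1$ is excluded by hypothesis.

There remain $s=0$, and $s=2$ with two odd classes. Let $V_4$ be the Klein four-group, and recall that $\kappa\neq(2,2)$.

- If $s=0$, then $m\ge2$. Choose $y_1\ne y_2$, so that $N\supset V_4$.
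- If $s=2$, choose the two odd permutations in the same coset of $V_4$. Some $B_j$ is $[4]$ or $D$. In the first case $N$ is transitive. In the second, choose $y_j$ not commuting with one of the odd permutations, so that $N\supset V_4$.

In each case at least two factors of type $D$ are still free. They can be chosen to have any product in $V_4$, which completes a full solution.

### 7.6. The case $d=2e\ge6$

Let $t$ be the number of $A_i$ equal to $D$. Call a partition odd or even according to the parity of $v$. We look for a good splitting.

- If $t\le1$, pair two $A_i$ of equal parity.
- If $t=2$ and some $B_j$ is even, use $(D,D,B_j)$. If some $B_j$ is odd, use $(D,A)$ or $(D,A,B_j)$, where $A\neq D$.
- If $t=3$, join $(D,D)$ to a nonempty subfamily of the $B_j$ of even weight, if there is one.
- If $t=4$, do the same with a proper nonempty subfamily.

Only three situations remain.

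**(a) $t=3$ and $m=0$.** This is Lemma 7(i).

**(b) The datum splits into two halves of odd weight, each of the form $(D,A)$ or $(D,D,B)$.** This covers the remaining cases with $(t,m)=(2,0)$, $(3,1)$ or $(4,2)$.

Call a half *small* if its list of orders is $(2)$. It is then $(D,F)$ or $(D,D,[2,1^{d-2}])$. The halves are not both small, because $\kappa\ne(2,2)$.

Suppose neither is small. After absorption, each half has the form $(D,A)$, where $v(A)\ge e+1$ and $v(A)\equiv e+1\pmod 2$. Moreover, $A$ has two parts at least $3$ or one part at least $5$. Lower two parts by $2$, or one part by $4$. By (P2), there is a one-face graph with these black degrees and white degrees $[2^{e-2}]$. Restore the degrees by inserting two empty loops.

The faces now have lengths $d-2,1,1$ for both halves, so the halves combine to a solution. In a proper $2$-colouring of the faces, each colour would have total length $d/2<d-2$. So none exists, and the solution is full by (F2).

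Suppose one half is small. After absorption it is $(D,F)$, and the other half is $(D,A)$. If all parts of $A$ are at least $2$, then $A\ne F$ and Lemma 7(ii) applies. Otherwise $A=[d-1,1]$ arose by absorbing $B$ into $D$. Both halves have product $[d]$ by (P2), and the resulting solution is full by (F1).

**(c) The datum is $(D,D,D,D,B)$.** Here $v(B)$ is even, and $v(B)\ge4$ because $\kappa\ne(4),(2,2)$. Absorb $B$ into one $D$, obtaining $A$.

Suppose that $A$ comes from (P1), or $A=[d]$ with $d\ge10$, or $A=[e,e]$ with $d\ge12$. Then its parts are at least $2$ and its orders sum to at least $8$. So Lemma 7(i) applies.

Suppose $A=[d-1,1]$. Then $4\mid d$ by parity. Take a loop, and at its vertex attach two empty loops on one side and a pendant edge on the other. The black degrees are $[7,1]$, and the faces have lengths $3,3,1,1$. Insert pairs of empty loops, one on each side, to reach $[d-1,1]$. By (P4) this gives a solution, which is full by (F1).

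The remaining data have $d=6$ with $B\in\{[5,1],[4,2],[3,3]\}$, or $d=8$ with $B=D$. We specify $\sigma=x_1x_2$ and $\tau=x_3x_4$, with $\sigma\tau y=1$.

- For $d=6$, take $\sigma=(123)(456)$, and take $\tau=(12)(34)$, $(14)(26)$ or $(14)(25)$. Then $y$ has type $[5,1]$, $[4,2]$ or $[3,3]$, respectively.
- For $d=8$, take $\tau=(123)(456)$ and $y=(14)(25)(37)(68)$. Then $\sigma$ has type $[4,4]$.

By (P4), both $\sigma$ and $\tau$ factor as required. In each case $\langle\tau,y\rangle$ is transitive and $\tau$ has a fixed point. Since $y\in N$, the permutation $\tau$ acts transitively on the set of $N$-orbits, and it fixes one of them. Hence $N$ is transitive.

This proves Proposition 6, and with it Theorem A. ∎

## References

[BJJP] M. Bainbridge, C. Johnson, C. Judge, I. Park, *Haupt's theorem for strata of abelian differentials*, arXiv:2002.12901.

[BM] Y. Benoist, S. Miquel, *Arithmeticity of discrete subgroups containing horospherical lattices*, Duke Math. J. 169 (2020).

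[CF] D. Chen, G. Faraco, *Relative period realization of holomorphic differentials with prescribed invariants*, arXiv:2503.21316.

[DM] S. G. Dani, G. A. Margulis, *Asymptotic behaviour of trajectories of unipotent flows on homogeneous spaces*, Proc. Indian Acad. Sci. Math. Sci. 101 (1991).

[EKS] A. Edmonds, R. Kulkarni, R. Stong, *Realizability of branched coverings of surfaces*, Trans. Amer. Math. Soc. 282 (1984).

[Gh] S. Ghazouani, *Mapping class group dynamics and the holonomy of branched affine structures*, Math. Z. 289 (2018).

[GT] Q. Gendron, G. Tahar, *Différentielles à singularités prescrites*, arXiv:1705.03240; see also arXiv:2208.11654.

[H] O. Haupt, *Ein Satz über die Abelschen Integrale 1. Gattung*, Math. Z. 6 (1920).

[K] M. Kapovich, *Periods of abelian differentials and dynamics*, Contemp. Math. 744 (2020).

[LF1] T. Le Fils, *Periods of abelian differentials with prescribed singularities*, arXiv:2003.02216.

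[LF2] T. Le Fils, *Holonomy of complex projective structures on surfaces with prescribed branch data*, arXiv:2103.11451.

[LF3] T. Le Fils, *Relative periods of abelian differentials in a prescribed stratum*, arXiv:2503.21285.

[MS] H. Masur, J. Smillie, *Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms*, Comment. Math. Helv. 68 (1993).

[MSh] S. Mozes, N. Shah, *On the space of ergodic invariant measures of unipotent flows*, Ergodic Theory Dynam. Systems 15 (1995).

[R] M. Ratner, *Raghunathan's topological conjecture and distributions of unipotent flows*, Duke Math. J. 63 (1991).

[T] M. Troyanov, *Les surfaces euclidiennes à singularités coniques*, Enseign. Math. 32 (1986).

[V] W. Veech, *Flat surfaces*, Amer. J. Math. 115 (1993).
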